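# Uniformization of foliations by complex manifolds along a Hopf leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe foliations by complex manifolds near a compact leaf which is a Hopf manifold. If the leaves have dimension at least three, every such germ, of any codimension and with any holonomy, is the suspension of a smooth family of contractions. In dimension two this remains true in type $0$ and fails in type $\infty$. For flat holonomy we obtain a polynomial normal form and a classification in both types, which settles the type $0$ problem of Meersseman, Nicolau and Verjovsky. In codimension one we determine when the leaf and its contracting or expanding holonomy fix the germ. We also answer their question on the universal cover of a foliated deformation.

## 0. Introduction

This paper concerns smooth foliations $(X,\mathcal F)$ of real codimension $q\ge1$ with complex leaves of dimension $n\ge2$. The charts take values in $\mathbb C^n\times\mathbb R^q$, and the changes of charts $(z,t)\mapsto(\xi(z,t),\zeta(t))$ are $C^\infty$ and holomorphic in $z$. Maps of this local form are called *CR*. When $q=1$ we allow boundary leaves; one then reads $[0,\infty)$ for $\mathbb R$. We make one standing assumption.

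**Hypothesis.** Some compact leaf $L$ is a Hopf manifold: $L=\tilde L/\langle g\rangle$, where $\tilde L=\mathbb C^n\setminus\{0\}$ and $g$ is an automorphism of $\mathbb C^n$ whose iterates tend to $0$ locally uniformly.

The holonomy of $L$ is generated by a germ of diffeomorphism $h$ of $(\mathbb R^q,0)$. We normalize it so that, differentiably, a neighbourhood of $L$ is obtained by identifying $(z,t)$ with $(g(z),h(t))$. We call $h$ *contracting* if its iterates tend to $0$ uniformly near $0$, *expanding* if $h^{-1}$ is contracting, and *neutral* if all eigenvalues of $Dh(0)$ have modulus one.

The basic examples come from germs of CR automorphisms of $(\mathbb C^n\times\mathbb R^q,0)$,
$$G(z,t)=(g_t(z),h(t)),$$
with $g_0$ a contraction. Choose a small ball $B$ with $g_0(\bar B)\subset B$, and use $G$ to glue a thin neighbourhood of $(\bar B\setminus g_0(B))\times\{0\}$ to itself.

**Definition.** The resulting germ of foliation along a Hopf leaf is the *suspension* $\mathcal S(g_t,h)$. It is *constant* if $g_t$ does not depend on $t$.

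Following [MNV], an end of a complex manifold is *of type $0$* (respectively *of type $\infty$*) if it is biholomorphic, as an end, to the end $0$ (respectively $\infty$) of $\mathbb C^n\setminus\{0\}$.

Meersseman, Nicolau and Verjovsky [MNV] treat the case where $n\ge3$, $q=1$, and $h$ is contracting or expanding and *flat*, that is, infinitely tangent to the identity. Their Theorem 2 says that the leaves near $L$ are all of type $0$ or all of type $\infty$. Their Theorem 3 and Corollary 2 concern uniformization and classification in type $\infty$, and they leave type $0$ open. For trivial holonomy, the problem is that of small deformations of Hopf manifolds, solved by Haefliger [Ha]. Horiuchi and Mitsumatsu [HM] study automorphisms of Reeb components built from constant suspensions. They ask, for $n=1$, whether the compact leaf and its holonomy determine the component.

Our first two results have no restriction on the codimension, and for $n\ge3$ none on the holonomy.

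**Theorem 1 (uniformization).** *Suppose that $n\ge3$, or that $n=2$ and $0$ is Lyapunov stable for $h^{-1}$ (for instance, $h$ is expanding). Then the germ of $\mathcal F$ along $L$ is CR-isomorphic to a suspension $\mathcal S(g_t,h)$ with $g_0=g$.*

*Two suspensions are CR-isomorphic if and only if the germs $G$ defining them are CR-conjugate.*

A half-orbit of $h$ which stays near $0$ defines an end of a leaf in the universal cover of a neighbourhood of $L$ (see Section 1).

**Theorem 2 (type of the leaves).** *There is a neighbourhood $D$ of $0\in\mathbb R^q$ such that:*

*(i) every backward half-orbit contained in $D$ defines an end of type $0$;*

*(ii) if $n\ge3$, every forward half-orbit contained in $D$ defines an end of type $\infty$.*

*The restriction on $n$ is necessary:*

*(iii) every Hopf surface, with any contracting germ $h$ of $(\mathbb R,0)$ such that $h'(0)=1$, occurs in a foliation in which no end accumulating on $L$ is of type $0$ or $\infty$. This foliation is not a suspension.*

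Thus expanding holonomy corresponds to type $0$, and contracting holonomy to type $\infty$.

Put $g$ in Poincaré–Dulac form, with eigenvalues $\lambda_1,\dots,\lambda_n$, and let $\delta_s=\operatorname{diag}(|\lambda_1|^s,\dots,|\lambda_n|^s)$. The automorphisms of $\mathbb C^n$ commuting with every $\delta_s$ form a finite-dimensional group $\mathcal G_0$ of polynomial maps, which contains $g$.

**Theorem 3 (normal form and classification).** *Under the hypotheses of Theorem 1, suppose that $h$ is neutral and either contracting or expanding. Then a neighbourhood of $L$ is CR-isomorphic to a neighbourhood of $L$ in*
$$\big((\mathbb C^n\setminus\{0\})\times\mathbb R^q\big)\big/\big\langle(z,t)\mapsto(Q_t(z),h(t))\big\rangle,$$
*where $Q_t\in\mathcal G_0$ is smooth in $t$ and $Q_0=g$.*

*Two such pairs $(Q_t,h)$ and $(\hat Q_t,\hat h)$ give isomorphic germs if and only if there are a germ of diffeomorphism $\vartheta$ of $(\mathbb R^q,0)$ and a smooth germ $t\mapsto C_t\in\mathcal G_0$ with*
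$$\hat h\circ\vartheta=\vartheta\circ h,\qquad \hat Q_{\vartheta(t)}=C_{h(t)}\circ Q_t\circ C_t^{-1}.$$

For generic $L$ the group $\mathcal G_0$ is the diagonal torus, which gives the following.

**Corollary.** *Suppose moreover that there is no nontrivial relation $|\lambda_i|=|\lambda^\alpha|$, $\alpha\in\mathbb N^n$. Then $Q_t=\operatorname{diag}(\lambda_i(t))$. Up to a common change of the variable $t$, a complete invariant consists of $h$ and the functions $\log\lambda_i(t)$ modulo smooth coboundaries $c\circ h-c$.*

For flat $h$, coboundaries have zero Taylor series, so there are infinitely many moduli. The next result gives the exact range of polynomial normal forms and of rigidity in codimension one.

**Theorem 4 (rigidity).** *Let $n\ge3$ and $q=1$. Fix $L$ and a contracting or expanding germ $h$ with $\mu=h'(0)>0$. Consider all germs of foliations with these data.*

*(i) All of them are suspensions of families of polynomial automorphisms if and only if $\mu\le1$.*

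*(ii) All of them are isomorphic to the constant suspension if and only if $\mu<1$ and there is no relation $\lambda_i=\mu^k\lambda^\alpha$ with $k\ge1$, $\alpha\in\mathbb N^n$.*

In particular, for flat holonomy the contraction in [MNV, Theorem 3] must be allowed to depend on $t$. With this correction that theorem holds in both types, whereas [MNV, Corollary 2] fails in both types, even with $h$ fixed.

In the last section we show that the universal cover of a foliated deformation between Hopf manifolds is trivial up to the boundary (Theorem 5). This answers the closing question of [MNV].

Our proofs use neither the results of [MNV] nor the compactification lemma on which they rest. We do not reprove the converse implication [MNV, Theorem 1], which recognizes $L$ from a non-compact leaf. We only observe in Section 1 that flatness is not a real restriction there.

## 1. Differentiable and algebraic preliminaries

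Let $\Delta$ be the open unit polydisc. By the Poincaré–Dulac theorem we may assume that $0<|\lambda_1|\le\dots\le|\lambda_n|<1$ and
$$g(z)_i=\lambda_iz_i+p_i(z_{i+1},\dots,z_n),$$
where $p_i$ contains only monomials $z^\alpha$ with $\lambda^\alpha=\lambda_i$. A diagonal conjugation makes the $p_i$ arbitrarily small. So we assume $\|Dg\|<1$ on $2\bar\Delta$, for the maximum norm.

The holonomy of a compact leaf determines the germ of the smooth foliation [CLN, Chapter IV, Theorem 2]. Hence a neighbourhood of $L$ is the quotient by $(g,h)$ of an invariant open set $\tilde V\subset\tilde L\times\mathbb R^q$ containing $\tilde L\times\{0\}$. The slices $\tilde V_t$ carry complex structures $J_t$, smooth in $t$. The structure $J_0$ is standard, and $g:\tilde V_t\to\tilde V_{h(t)}$ is holomorphic.

If $h^k(t)$ stays near $0$ for all $k\le0$, then $\tilde V_t$ contains $\bar\Delta\setminus\{0\}$. If it does so for all $k\ge0$, then $\tilde V_t$ contains $\mathbb C^n\setminus\Delta$. These sets, with the structure $J_t$, give the ends in Theorem 2. They inject into a leaf of $\mathcal F$ unless $t$ is periodic.

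We often use *Hartogs' theorem with parameters*: a CR map to $\mathbb C^n$ defined near $\partial\Delta\times\{0\}$ extends to a CR map near $\bar\Delta\times\{0\}$. Each slice extends because $n\ge2$, and Cauchy's formula gives smoothness in $t$.

Put $w_i=-\log|\lambda_i|$. Give the monomial $z^\alpha$ the *weight* $\langle\alpha,w\rangle$. Give the map, or vector field, $z^\alpha\partial_i$ the weight $\langle\alpha,w\rangle-w_i$. The conjugation $f\mapsto\delta_s^{-1}f\delta_s$ multiplies a term of weight $a$ by $e^{-sa}$.

Let $\mathcal P$ and $\mathcal P_-$ be the finite-dimensional spaces of maps with all weights $\le0$ and $<0$ respectively. The $i$-th component of an element of $\mathcal P$ is a linear form in the variables of weight $w_i$, plus a polynomial in the variables of smaller weight. Hence the automorphisms in $\mathcal P$ form a group $\mathcal G$, open in $\mathcal P$. It is the sub-resonance group of [GK], with translations included. Taking the part of weight $0$ is a homomorphism $\mathcal G\to\mathcal G_0$ with kernel $\mathrm{id}+\mathcal P_-$.

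The operator $g^*u=(Dg)^{-1}(u\circ g)$ preserves the vector fields of each weight $a$. Its eigenvalues there are the corresponding numbers $\lambda^\alpha/\lambda_i$, of modulus $e^{-a}$, because diagonal conjugates of $g$ tend to $\operatorname{diag}(\lambda_i)$. Likewise, $g$ acts on the polynomials of weight $a$ with eigenvalues of modulus $e^{-a}$.

Let $Z(z)$ be the vector of non-constant monomials of weight $\le w_1$. For $P\in\mathcal G$ we have $Z\circ P=A_PZ+b_P$, which is a faithful affine representation of $\mathcal G$. Moreover $b_P=0$ on $\mathcal G_0$, and $A_g$ has spectral radius $<1$. This gives:

**(1)** If all $P_k\in\mathcal G$ are close enough to $g$, then $P_k\circ\dots\circ P_0$ sends any compact set into $\frac12\Delta$ for large $k$. If in addition all $P_k\in\mathcal G_0$, these compositions tend to $0$.

*Remark.* Write an increasing holonomy germ on $[0,\infty)$ as $h(t)=ta(t)$, and let $\chi(s)=e^{-1/s}$. Then
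$$\chi^{-1}h\chi(s)=s\big/\big(1-s\log a(\chi(s))\big).$$
Conjugating twice makes the holonomy flat; this is the trick of Muller and Tsuboi. The family $J_{\chi(\chi(s))}$ is still smooth and has the same leaves. So the statement of [MNV, Theorem 1] for flat holonomy is equivalent to the same statement for every increasing contracting holonomy.

## 2. Deformations of shells

Let $(Y_t)$, $t\in(\mathbb R^q,0)$, be a smooth family of complex manifolds with $Y_0$ open in $\mathbb C^n$. A *chart over* $U\subset Y_0$ is a smooth family of holomorphic maps $\psi_t:U\to Y_t$, defined for small $t$, with $\psi_0$ the inclusion. On a relatively compact subset of $U$, the map $\psi_t$ is an embedding for small $t$.

The first lemma is a form of the pseudo-rigidity of Stein manifolds ([AV]; see also [FS]). Since we need $C^\infty$ dependence on several parameters, we give a proof by the classical gluing method of Cartan and Douady.

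**Lemma 1.** *Every product $K=K_1\times\dots\times K_n\subset Y_0$ of planar compact sets has a chart over some neighbourhood.*

*Proof.* This is clear for a point. Cut $K$ into two closed halves by a hyperplane $x=c$, where $x$ is $\operatorname{Re}z_j$ or $\operatorname{Im}z_j$. By repeated bisection, it suffices to glue charts $\psi'$ and $\psi''$ given near the two halves.

Let $U$ be the product of the $\eta$-neighbourhoods of the $K_i$, and put $U'=U\cap\{x<c+\eta\}$ and $U''=U\cap\{x>c-\eta\}$. For small $\eta$ these sets are relatively compact in the domains of $\psi'$ and $\psi''$. Let $\kappa(x)$ be smooth, equal to $0$ for $x\le c-\eta/2$ and to $1$ for $x\ge c+\eta/2$. For $f\in H^\infty(U'\cap U'')^n$, let $v$ be the Cauchy transform of $f\,\partial\kappa/\partial\bar z_j$ in the variable $z_j$. Then
$$A'f=\kappa f-v,\qquad A''f=(\kappa-1)f-v$$
define bounded operators into $H^\infty(U')^n$ and $H^\infty(U'')^n$, with $A'f-A''f=f$.

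The transition $\tau_t=(\psi'_t)^{-1}\psi''_t$ is defined near the closure of $U'\cap U''$. Hence
$$(t,f)\longmapsto\tau_t\circ(\mathrm{id}+A''f)-(\mathrm{id}+A'f)$$
is a smooth map of Banach spaces near $(0,0)$, and it equals $-f$ when $t=0$. The implicit function theorem gives a smooth family of zeros $f_t$ with $f_0=0$. The maps $\psi'_t\circ(\mathrm{id}+A'f_t)$ and $\psi''_t\circ(\mathrm{id}+A''f_t)$ glue to a chart. ∎

Now take $Y_t=\tilde V_t$. For $0<r<R$, the *shell* $R\Delta\setminus r\bar\Delta$ is covered by the sets $U_i=R\Delta\cap\{|z_i|>r\}$. Write $U_I=\bigcap_{i\in I}U_i$. The symbol $o(1)$ refers to $t\to0$. For $q=1$, part (i) below corresponds to [MNV, Corollary 3].

**Lemma 2.** *(i) If $n\ge3$, there is a chart over the shell.*

*(ii) If $n=2$, there are charts $\chi_{i,t}$ over the $U_i$ and a smooth family $e_t\in H^\infty(U_{12})^2$ with the following properties. We have $e_0=0$, and all Laurent exponents of $e_t$ are negative in both variables. The maps $\chi_{1,t}$ and $\chi_{2,t}$ agree whenever $e_t=0$. Uniformly on compact subsets of $U_{12}$,*
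$$\sigma_t(z):=\chi_{1,t}^{-1}\chi_{2,t}(z)=z+e_t(z)+o(1)|e_t(z)|.\tag{2}$$

*Proof.* Consider the Čech complex $C^p=\bigoplus_{|I|=p+1}H^\infty(U_I)^n$, with differential $d$. The Laurent projections of an annulus are bounded for the sup norm. So the complex splits according to the set $N$ of variables having negative exponents.

The summand indexed by $N$ is a fixed Banach space tensored with the finite complex spanned by the nonempty sets $I\supset N$. This finite complex is exact, except in degree $0$ when $N=\emptyset$ and in degree $n-1$ when $N=\{1,\dots,n\}$. We therefore have topological decompositions
$$C^0=\ker d\oplus A,\qquad C^1=dA\oplus H,$$
where $d:A\to dA$ is an isomorphism. If $n\ge3$, then $\|e\|\le C\|de\|$ on $H$. If $n=2$, we take for $H$ the summand $N=\{1,2\}$.

Lemma 1 gives charts $\psi_{i,t}$ near $\bar U_i$, with transitions $\tau_{ij,t}=\psi_{i,t}^{-1}\psi_{j,t}$. For small $a\in A$ put
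$$e(t,a)_{ij}=\tau_{ij,t}\circ(\mathrm{id}+a_j)-(\mathrm{id}+a_i),\qquad i<j.$$
Since $e(0,a)=da$, the implicit function theorem gives a smooth family $a_t$, vanishing at $t=0$, such that $e_t=e(t,a_t)\in H$. Set $\chi_{i,t}=\psi_{i,t}\circ(\mathrm{id}+a_{i,t})$. These maps agree when $e_t=0$.

If $n=2$, then $(\mathrm{id}+a_{1,t})\circ\sigma_t=\mathrm{id}+a_{1,t}+e_t$, which gives (2).

If $n\ge3$, the relation $\tau_{ik}=\tau_{ij}\tau_{jk}$ gives
$$e_{ik}-e_{ij}=\tau_{ij}\circ(\mathrm{id}+a_j+e_{jk})-\tau_{ij}\circ(\mathrm{id}+a_j)=e_{jk}+o(1)|e_{jk}|.$$
Thus $\|e_t\|\le C\|de_t\|\le o(1)\|e_t\|$, and $e_t=0$ for small $t$. ∎

In dimension two, we use the deck transformation to kill the obstruction $e_t$. The result is in the spirit of the filling of hyperconcave ends [MD].

**Lemma 3.** *Let $n=2$, with $r$ small enough and $R$ large enough. There is a neighbourhood $D$ of $0$ such that $e_t=0$ whenever the backward orbit of $t$ stays in $D$.*

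*Proof.* Here $g(z)=(\lambda_1z_1+cz_2^p,\lambda_2z_2)$, with $c=0$ or $\lambda_1=\lambda_2^p$. So
$$g^m(z)=(\lambda_1^mz_1+mc\lambda_1^{m-1}z_2^p,\ \lambda_2^mz_2),\qquad m\in\mathbb Z.$$
We use Euclidean norms in this proof. Put
$$s_1=(3+3^pm|c/\lambda_1|)\,|\lambda_1|^m,\qquad s_2=3|\lambda_2|^m.$$
Fix $m>0$ such that $s_1,s_2<1$ and $\|Dg^m\|\le1/4$ on $\{|z_2|\le4\}$. Let
$$K_1=\{|z_1|=s_1,\ |z_2|\le s_2\},\quad K_2=\{|z_1|\le s_1,\ |z_2|=s_2\},\quad\mathbb T=K_1\cap K_2.$$
Then $g^{-m}K_1\subset\{|z_1|\ge3\}$ and $g^{-m}K_2\subset\{|z_2|=3\}$. Take $r$ and $R$ so that $U_i$ contains both $K_i$ and $g^{-m}K_i$.

Give each torus its Haar probability measure, and let $\nu(t)$ be the $L^2$ norm of $e_t$ on the unit torus. Since all exponents of $e_t$ are negative,
$$\nu(t)\le\|e_t\|_{L^2(\mathbb T)},\qquad |e_t(z)|\le\nu(t)/3\quad\text{if }|z_1|,|z_2|\ge2.$$

Put $t'=h^{-m}(t)$ and $B_i=\chi_{i,t'}^{-1}\circ g^{-m}\circ\chi_{i,t}$. The map $B_i$ is holomorphic near $K_i$ and tends to $g^{-m}$ as $t\to0$. So $\phi_i=g^m\circ B_i$ tends to the identity. On $\mathbb T$ we have
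$$\phi_1\circ\sigma_t=g^m\circ\sigma_{t'}\circ B_2.$$
Applying (2) to both sides, we get for small $t$
$$|\phi_1-\phi_2+e_t|\le o(1)|e_t|+\nu(t')/4\qquad\text{on }\mathbb T.$$

The Fourier series of $\phi_1$ has no negative exponent in $z_2$, and that of $\phi_2$ has none in $z_1$. Both are therefore orthogonal to $e_t$ in $L^2(\mathbb T)$. It follows that, for small $t$,
$$\nu(t)\le\|e_t\|_{L^2(\mathbb T)}\le\tfrac12\,\nu(h^{-m}(t)).$$
Since $\nu$ is bounded near $0$, iteration gives the lemma. ∎

## 3. An invariant section lemma

The contracting case of the next lemma is a version of the invariant section theorem of [HPS]. The expanding case is the one that makes type $0$ accessible. For linear equations with constant coefficients and a flat $f$ on the half-line, its regularity statement appears in [HM].

Let $E$ be a Banach space. Let $T:(\mathbb R^q\times E,0)\to(E,0)$ be a smooth germ such that $A=\partial_uT(0,0)$ has spectral radius $<1$. After renorming $E$, there is a closed ball $\mathcal B$ about $0$ which every $T(t,\cdot)$, for $t$ small, maps into itself with Lipschitz constant $\theta<1$. Given a germ of diffeomorphism $f$ of $(\mathbb R^q,0)$, consider the equation
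$$u(t)=T\big(t,u(f(t))\big).\tag{3}$$

**Lemma 4.** *If $f$ is contracting, or if $f$ is expanding and neutral, then (3) has a smooth solution near $0$ with $u(0)=0$. In the second case, every smooth $\mathcal B$-valued solution on a punctured neighbourhood of $0$ extends smoothly by $u(0)=0$.*

*Proof. Contracting case.* The origin has arbitrarily small $f$-invariant neighbourhoods, and $Df(0)$ has spectral radius $\le1$. On one such neighbourhood, the sequence $u_0=0$, $u_{j+1}(t)=T(t,u_j(f(t)))$ converges uniformly to a solution $u$ with $u(0)=0$.

Fix $r$. Choose a norm on $\mathbb R^q$ and a smaller invariant neighbourhood on which $\|Df\|\le1+\eta$, where $\theta'=\theta(1+\eta)^r<1$. By induction on $l\le r$, the chain rule gives there
$$\sup|D^lu_{j+1}|\le\theta'\sup|D^lu_j|+C_l.$$
So the $u_j$ are bounded in $C^r$, and $u$ is $C^{r-1}$ near $0$. Equation (3) spreads this regularity to the original neighbourhood. Hence $u$ is smooth.

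*Expanding neutral case.* Every nonzero orbit leaves a small ball about $0$. Let $\kappa$ be a cut-off function with small support and values in $[0,1]$, equal to $1$ near $0$. For $t\neq0$, the recursion $u(t)=\kappa(t)T(t,u(f(t)))$ stops after a locally bounded number of steps. It defines a smooth $\mathcal B$-valued solution of (3) on a punctured neighbourhood of $0$.

It remains to show that any such solution $u$ extends smoothly. The inequality $|u(t)|\le\theta|u(f(t))|+|T(t,0)|$ gives $u(t)\to0$ as $t\to0$.

On homogeneous $E$-valued polynomials of each degree, the operator $p\mapsto A\,p\circ Df(0)$ has spectral radius $<1$. Hence (3) has a formal solution without constant term. Realize it by Borel's theorem and subtract it from $u$. We may then assume that $T(t,0)$ vanishes to infinite order at $0$.

We prove by induction on $r$ that $D^ru(t)=O(|t|^N)$ for every $N$. Differentiate (3) $r$ times. Apart from the leading term, each term either contains a lower derivative of $u$ or equals $(\partial_t^rT)(t,u(f(t)))$. So
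$$|D^ru(t)|\le\theta\,\|Df(t)\|^r\,|D^ru(f(t))|+O(|t|^N),$$
and this also holds for $r=0$. Choose the norm and $\rho>0$ so that $\|Df\|\le1+\eta$ on $\{|t|\le\rho\}$, with $\theta'=\theta(1+\eta)^{r+N}<1$. Then $y(t)=|D^ru(t)|/|t|^N$ satisfies
$$y(t)\le\theta'y(f(t))+C\qquad(0<|t|\le\rho).$$
Follow the orbit of $t$ until it first leaves this ball. It then lies in the compact set $\{\rho\le|t|\le(1+\eta)\rho\}$, where $y$ is bounded. So $y$ is bounded near $0$, as required. ∎

## 4. Proof of Theorem 1

Take a shell containing $2\bar\Delta\setminus g^2(\Delta)$, large enough for Lemma 3 if $n=2$. By Lemmas 2 and 3 there is a chart $\psi_t$ over it. Indeed, for $n=2$, stability keeps the backward orbit of every small $t$ in $D$. Put
$$g_t=\psi_{h(t)}^{-1}\circ g\circ\psi_t.\tag{4}$$
This map is holomorphic near $2\bar\Delta\setminus g(\Delta)$. By Hartogs' theorem with parameters it extends near $2\bar\Delta$, smoothly in $t$, with $g_0=g$. The chart conjugates $(g_t,h)$ to the deck transformation near the fundamental domain $(\bar\Delta\setminus g(\Delta))\times\{0\}$. It therefore identifies the germ of $\mathcal F$ with $\mathcal S(g_t,h)$.

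A conjugacy between two germs $G$ and $\hat G$ identifies small fundamental domains and their gluings, hence the two suspensions.

Conversely, lift an isomorphism of suspensions to the universal covers. On the central leaf $\mathbb C^n\setminus\{0\}$, the lift extends to an automorphism of $\mathbb C^n$ fixing $0$. So it matches the two contracting generators. Near the boundary of a small polydisc, the lift has the form $(\phi_t(z),\vartheta(t))$ in the coordinates of $G$ and $\hat G$. It extends over the polydisc by Hartogs' theorem with parameters. The extension is a local CR isomorphism at the origin, and the identity theorem gives
$$\phi_{h(t)}\circ g_t=\hat g_{\vartheta(t)}\circ\phi_t,\qquad\vartheta\circ h=\hat h\circ\vartheta.\tag{5}$$
This is the required conjugacy. ∎

## 5. Proof of Theorems 2 and 3

We follow the scheme of non-stationary normal forms [GK], [Ka]. Lemma 4 supplies smoothness in the transverse variable.

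Let $g_t$ be a smooth family of holomorphic maps near $2\bar\Delta$, with $g_0=g$. Write $H^\infty(2\Delta)^n=\mathcal P\oplus E_+$, where $E_+$ consists of the maps all of whose terms have positive weight.

**Lemma 5.** *For small $t$ and small $u\in E_+$ there are unique $P(t,u)\in\mathcal G$ near $g$ and $T(t,u)\in E_+$ near $0$ such that*
$$(\mathrm{id}+u)\circ g_t=P(t,u)\circ(\mathrm{id}+T(t,u)).$$
*They depend smoothly on $(t,u)$, and $\partial_uT(0,0)$ has spectral radius $<1$.*

*Proof.* The left side is smooth in $(t,u)$ because $g(2\bar\Delta)\subset2\Delta$. The map $(P,v)\mapsto P\circ(\mathrm{id}+v)$ has differential $(\dot P,\dot v)\mapsto\dot P+Dg\cdot\dot v$ at $(g,0)$. This is invertible, since $Dg$ and $(Dg)^{-1}$ are polynomial matrices which preserve weights. The inverse function theorem gives $P$ and $T$, with $\partial_uT(0,0)=g^*|_{E_+}$.

This operator is compact by Montel's theorem. An eigenvector has a nonzero component of some weight $a>0$, so its eigenvalue has modulus $e^{-a}<1$. ∎

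*Proof of Theorem 2.* Write $t_k=h^k(t)$. Along the half-orbit considered, (4) defines maps $g_{t_k}$ on $2\Delta$, uniformly close to $g$ if $D$ is small. For $n=2$ and a backward half-orbit, this follows from Lemma 3 and the maximum principle. These maps are injective and uniformly contracting on $\bar\Delta$. The end is obtained by gluing the successive pieces $\bar\Delta\setminus g_{t_k}(\Delta)$ by the maps $g_{t_k}$.

*(i)* The nested compact sets $g_{t_{-1}}\circ\dots\circ g_{t_{-k}}(\bar\Delta)$ shrink to a point. The union of the pieces is $\bar\Delta$ minus that point.

*(ii)* The end is that of the direct limit $\Omega$ of the maps $g_{t_k}:\Delta\to\Delta$, $k\ge0$. That $\Omega\simeq\mathbb C^n$ is essentially Peters' theorem [Pe], and it follows quickly from Lemma 5.

The contraction principle gives a uniformly small sequence with $u_k=T(t_k,u_{k+1})$. Put $\phi_k=\mathrm{id}+u_k$ and $P_k=P(t_k,u_{k+1})$, so that $\phi_{k+1}g_{t_k}=P_k\phi_k$. Each $\phi_k$ is injective on $\Delta$, with image containing $\frac12\Delta$. The maps $(P_{k-1}\cdots P_0)^{-1}\phi_k$ therefore define a holomorphic injection $\Omega\to\mathbb C^n$. It is onto by (1). This argument applies to every suspension, including those with $n=2$.

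*(iii)* We adapt the non-fillable ends of Grauert, Andreotti and Rossi [Ro]. Write $g$ as in Lemma 3, with $p=1$ if $c=0$, and put $k=p+1$. The group $\Lambda$ of $k$-th roots of unity acts on $\tilde L$ by $(\zeta z_1,\zeta^{-1}z_2)$ and commutes with $g$. The invariants $(x,y,v)=(z_1^k,z_2^k,z_1z_2)$ identify $\tilde L/\Lambda$ with $\{xy=v^k\}\setminus\{0\}$. On this surface $g$ is induced by the polynomial contraction of $\mathbb C^3$
$$\gamma(x,y,v)=\Big(\lambda_1^kx+\frac{(\lambda_1v+cy)^k-(\lambda_1v)^k}{y},\ \lambda_2^ky,\ \lambda_2(\lambda_1v+cy)\Big).$$
It multiplies $xy-v^k$ by $(\lambda_1\lambda_2)^k$.

Choose a smooth, nowhere vanishing function $b$ on $\{t\ne0\}$ with $b(h(t))=(\lambda_1\lambda_2)^kb(t)$. It tends to $0$ as $t\to0$. By Lemma 4 with $f=h^{-1}$, it is smooth at $0$. So the surfaces
$$Y_t=\{xy-v^k=b(t)\}\setminus\{0\}$$
form a smooth family, whose quotient by $(\gamma,h)$ has the compact leaf $L/\Lambda$. Pass to the covering of a tubular neighbourhood given by $L\to L/\Lambda$. We obtain a foliation with compact leaf $L$ and holonomy $h$. Each end accumulating on $L$ is a connected $k$-sheeted covering of the end of a smooth affine surface $Y_t$, $t\neq0$.

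Such an end is not of type $0$, since $(x,y,v)$ would then be bounded on it by Hartogs' theorem. If it were of type $\infty$, the covering would extend to a proper holomorphic map $\mathbb C^2\to Y_t$ of degree $k\ge2$. Its critical locus would be a compact curve in $\mathbb C^2$, hence empty. This is impossible, because the Milnor fibre $Y_t$ is simply connected. By the proof of (ii), the foliation is not a suspension. ∎

*Proof of Theorem 3.* Start from the suspension given by Theorem 1.

*Positive weights.* Apply Lemma 4 with $f=h$ to the map $T$ of Lemma 5. Then $\phi_t=\mathrm{id}+u(t)$ satisfies
$$\phi_{h(t)}\circ g_t=P_t\circ\phi_t,\qquad P_t\in\mathcal G,\quad P_0=g.\tag{6}$$
This step works for every contracting $h$, neutral or not.

*Negative weights.* Let $Q_t\in\mathcal G_0$ be the weight $0$ part of $P_t$. For $v\in\mathcal P_-$, define $T_-(t,v)\in\mathcal P_-$ by
$$\mathrm{id}+T_-(t,v)=Q_{h^{-1}(t)}\circ(\mathrm{id}+v)\circ P_{h^{-1}(t)}^{-1}.$$
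Its derivative in $v$ at the origin is $(g^*)^{-1}|_{\mathcal P_-}$, which has spectral radius $<1$. Lemma 4 with $f=h^{-1}$ gives a smooth solution $v(t)$, and $\mathrm{id}+v(t)$ conjugates $(P_t,h)$ to $(Q_t,h)$.

Extend $h$ and $Q_t$ to all of $\mathbb R^q$, keeping $Q_t$ close to $g$. Since $Q_t$ contracts a fixed norm of $Z(z)$ uniformly, the action on $(\mathbb C^n\setminus\{0\})\times\mathbb R^q$ is free and proper. The germ of its quotient along $L$ is $\mathcal S(Q_t,h)$.

*Classification.* By Theorem 1, it suffices to replace a conjugacy (5) between normal forms by one with values in $\mathcal G_0$. After reparametrization it reads $\phi_{h(t)}Q_t=\hat Q_t\phi_t$. Let $Q_t^{(j)}$ be the first component of the $j$-th iterate of $(Q_t,h)$. As germs at $z=0$,
$$\phi_t=(\hat Q_t^{(j)})^{-1}\circ\phi_{h^j(t)}\circ Q_t^{(j)}.$$
Let $j\to+\infty$ if $h$ is contracting, and $j\to-\infty$ if it is expanding, so that $h^j(t)\to0$.

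Let $\Phi_t^{ab}$ be the linear map sending a polynomial $p$ of weight $a$ to the weight $b$ part of $p\circ\phi_t$. On polynomials of weight $a$, both $Q_{h^j(t)}$ and $\hat Q_{h^j(t)}$ act by matrices tending to one whose eigenvalues all have modulus $e^{-a}$. Therefore
$$\|\Phi_t^{ab}\|\le e^{-j(b-a)+o(|j|)}.$$
So $\phi_t$ has no terms of positive weight in the contracting case, and none of negative weight in the expanding case. For $t=0$ both conclusions hold, so $\phi_0\in\mathcal G_0$.

As $s\to-\infty$ (respectively $+\infty$), the conjugacies $\delta_s^{-1}\phi_t\delta_s$ tend to the weight $0$ part $C_t$ of $\phi_t$. This part is smooth in $t$, lies in $\mathcal G_0$ for small $t$, and satisfies $C_{h(t)}Q_t=\hat Q_tC_t$. ∎

## 6. Proof of Theorem 4

For $\mu\le1$, the polynomial model is (6). When $\mu\ne1$, Sternberg's linearization theorem lets us assume $h(t)=\mu t$.

*Case $\mu=1$.* Take $Q_t=\delta_{a(t)}\circ g$, where $a$ is smooth and $a(0)=0$. If this suspension is isomorphic to a constant one, Theorem 3 gives $C_{h(t)}Q_t=gC_t$. Elements of $\mathcal G_0$ have constant Jacobian. With $c(t)=\log|\det DC_t|$, we get
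$$a(t)\sum_iw_i=c(h(t))-c(t)=O(|h(t)-t|).$$
This fails for $a(t)=t$. It can fail even when $Q_t-g$ vanishes to infinite order: take $h(t)=t(1\pm e^{-2/t^2})$ and $a(t)=e^{-1/t^2}$.

*Case $\mu<1$.* Suppose first that there is no relation $\lambda_i=\mu^k\lambda^\alpha$. Then $1-\mu^kg^*$ is invertible on $\mathcal P$ for every $k\ge1$. If $P_t=g\circ(\mathrm{id}+t^kp)+O(t^{k+1})$, conjugation by $\mathrm{id}+t^kv$ replaces $p$ by $p-(1-\mu^kg^*)v$. By induction and Borel's theorem, we may assume that $P_t-g$ vanishes to infinite order.

Now consider
$$C_t=\lim_{j\to\infty}g^{-j}\circ P_{\mu^{j-1}t}\circ\dots\circ P_t.$$
In the representation of Section 1, the differences of consecutive terms have $C^r$ norm $O(K_r^j\mu^{jN})$ for every $N$, with $K_r$ independent of $N$. So the limit exists and is smooth. It satisfies $C_0=\mathrm{id}$ and $C_{\mu t}P_t=gC_t$.

If there is a relation, take the least $k\ge1$ that occurs in one. Choose a polynomial field $p$ of a single weight outside the image of $1-\mu^kg^*$, and put $g_t=g\circ(\mathrm{id}+t^kp)$. Suppose that $\phi_{\mu t}g_t=g\phi_t$. Composing with $\phi_0^{-1}$, we may assume $\phi_t\sim\mathrm{id}+\sum_{j\ge1}t^jv_j$. For $j<k$ we find successively $(1-\mu^jg^*)v_j=0$, hence $v_j=0$. Then $(1-\mu^kg^*)v_k=p$, a contradiction.

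*Case $\mu>1$.* We construct a suspension which is not isomorphic to any $\mathcal S(\hat g_t,\hat h)$ with $\det D\hat g_t$ independent of $z$. This excludes both polynomial and constant models.

Let $\beta$ be a smooth function supported in $(\mu^{-1/2},\mu^{1/2})$ with $\beta(1)=1$. Put
$$c_m(t)=e^{-m^{3/2}}\beta(\mu^mt),\qquad c(\zeta,t)=\sum_{m\ge1}c_m(t)\zeta^m.$$
The series converges with all its derivatives, locally uniformly on $\mathbb C\times\mathbb R$. Define
$$g_t(z)=g\big(z_1,\ e^{c(z_1,t)}z_2,\ z_3,\dots,z_n\big).$$
Each $g_t$ acts on the $z_1$-axis as multiplication by $\lambda_1$.

Suppose that (5) holds, and expand $\log\det D\phi_t$ on this axis as $\sum u_m(t)\zeta^m$. Taking Jacobians in (5) gives
$$u_m(t)=\lambda_1^mu_m(\mu t)+c_m(t),\qquad m\ge1.$$
For some small $t_0=\mu^{-j}$, Cauchy's estimates give $|u_m|\le C^m$ on $[0,\mu t_0]$.

The same equation has the smooth solution
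$$v_m(t)=-\sum_{k\ge1}\lambda_1^{-mk}c_m(\mu^{-k}t).$$
The difference $y=u_m-v_m$ satisfies $y^{(r)}(t)=(\lambda_1^m\mu^r)^{-k}y^{(r)}(\mu^{-k}t)$ for all $k\ge0$. Hence $y^{(r)}=0$ for large $r$. So $y$ is a polynomial, and its equation forces it to be a monomial. Since $v_m(\sqrt\mu\,t_0)=0$,
$$|y(t_0)|\le|y(\sqrt\mu\,t_0)|\le C^m.$$
Thus $|v_m(t_0)|\le2C^m$. But for $m>j$,
$$|v_m(t_0)|=|\lambda_1|^{-m(m-j)}e^{-m^{3/2}},$$
which grows faster than any exponential. This contradiction completes the proof. ∎

## 7. Application to foliated deformations

Let $M=\mathbb S^{2n-1}\times\mathbb S^1$. A *foliated deformation* [MNV] is a codimension one foliation by complex manifolds of $W=M\times[0,1]$ with the following properties. Its compact leaves are exactly the boundary components $X_0$ and $X_1$. Its universal cover $\tilde W$ is differentiably the product foliation of $\tilde M\times[0,1]$. The two boundary holonomies are flat; we only need them to be tangent to the identity.

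Assume that $X_0$ is Hopf and that one leaf is $\mathbb C^n\setminus\{0\}$. Then [MNV, Theorem 5] states that $X_1$ is Hopf and that $\tilde W$ is trivial over the open interval. Triviality over the closed interval is left open there.

**Theorem 5.** *Consider a foliated deformation between two Hopf manifolds of dimension $n\ge3$. If $n=3$, assume that they are not both of type $0$. Then $\tilde W$ is CR-isomorphic to $(\mathbb C^n\setminus\{0\})\times[0,1]$.*

The assumption for $n=3$ holds as soon as one leaf is $\mathbb C^3\setminus\{0\}$. For $n\ge4$, nothing is assumed about the non-compact leaves.

*Proof.* By Theorem 2, each of the two ends of a non-compact leaf is of type $0$ or $\infty$. They cannot both be of type $\infty$, since a connected strongly pseudoconvex manifold of dimension $\ge2$ has only one end. If both are of type $0$, adding two points gives a complex manifold homeomorphic to $\mathbb S^{2n}$. By Bott's divisibility theorem, $(n-1)!$ then divides $c_n=2$, so $n\le3$. That case is excluded.

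We may therefore assume that $X_0$ is of type $\infty$ and $X_1$ of type $0$. One generator $\Gamma$ of the deck group then acts as a contraction on both $\tilde X_0$ and $\tilde X_1$. It covers a diffeomorphism $h$ of $[0,1]$ with $h(t)<t$ in the interior.

*Filling the punctures.* Let $(Q_t,h)$ be the normal form of Theorem 3 at $X_1$. It gives a CR embedding of $(2\Delta\setminus\{0\})\times(1-\varepsilon,1]$ in $\tilde W$, in which $\Gamma$ reads $(Q_t,h)$. Add the points $z=0$ and transport them by $\Gamma$. We obtain a smooth family $\hat W\to(0,1]$ with an invariant section $o$. Its fibres are homeomorphic to $\mathbb R^{2n}$.

*Trivialization near $t=0$.* Let $(R_t,h)$ be the normal form at $X_0$. For small $t>0$ it gives a biholomorphism $\Phi_t$ between the ends of $\hat W_t$ and $\mathbb C^n$. The manifold $\hat W_t$ is strongly pseudoconvex. By Hartogs' theorem on its Remmert reduction, $\Phi_t$ extends to a proper holomorphic map $\hat W_t\to\mathbb C^n$ of degree one.

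Its critical values form a finite set $\Sigma$. Put $H=\Phi_t^{-1}(\Sigma)$. For $j\ge2$ we have $H_j(\hat W_t,H)=H_j(\mathbb C^n,\Sigma)=0$, and so $H_{2n-2}(H)=0$. Thus $H$ contains no hypersurface. The Jacobian of $\Phi_t$ therefore does not vanish, and $\Phi_t$ is a biholomorphism.

The extension is smooth in $t>0$. To see this, apply Lemma 1 to a large polydisc in a given fibre, and then use Cauchy's formula.

The point $s(t)=\Phi_t(o(t))$ satisfies $s(h(t))=R_t(s(t))$. By (1), it tends to $0$ with $t$. By Lemma 4 with $f=h^{-1}$, it is smooth at $0$. Hence $\Phi_t-s(t)$ trivializes $\tilde W$ over an interval $[0,\varepsilon')$. Transport by powers of $\Gamma$ then trivializes $\tilde W$ over every compact subinterval of $[0,1)$.

*Trivialization near $t=1$.* We use the weights of $X_1$ and the coordinate $z$ centred at $o(t)$. Call a biholomorphism $\phi:\hat W_t\to\mathbb C^n$ *normalized* if all terms of $\phi(z)-z$ have degree $\ge2$ and positive weight.

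Smooth families of normalized maps exist over compact subintervals of $(1-\varepsilon,1)$. Start from the trivialization just obtained and compose with the inverse of its linear part. Then, for $d=2,3,\dots$, compose with $\mathrm{id}-p_d\in\mathcal G$, where $p_d$ is the remaining part of degree $d$ and weight $\le0$. Only finitely many steps are needed.

If $\phi_{h(t)}$ is normalized, so is $Q_t^{-1}\phi_{h(t)}\Gamma$. Two normalized maps differ by an automorphism $A$ of $\mathbb C^n$ of the same form. The maps $A(\tau z)/\tau$, $0\le\tau\le1$, join $A$ smoothly to the identity among such automorphisms.

Choose a fundamental interval $I=[h(t_1),t_1]$ close to $1$. By this interpolation, we can choose a smooth normalized family over $I$ which satisfies
$$\phi_t=Q_t^{-1}\circ\phi_{h(t)}\circ\Gamma\tag{7}$$
near $t_1$. Formula (7) extends it smoothly to $[h(t_1),1)$.

Replace the coordinate $z$ by $\delta_s^{-1}z$, and $\phi_t$ by $\delta_s^{-1}\phi_t$. This does not change $Q_t$. For large $s$, the map $u(t)=\phi_t-\mathrm{id}$ lies in the ball $\mathcal B\subset E_+$ for every $t\in I$. Now (7) is equation (3), with $f=h$ and with the map $T$ of Lemma 5 for the family $Q_t$. So $u(t)$ stays in $\mathcal B$ as $t\to1$. By Lemma 4 it extends smoothly, with $u(1)=0$.

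Iterating (7) spreads this smoothness to a neighbourhood of every point of $\tilde X_1$, on which $\phi_1$ is the identification with $\mathbb C^n\setminus\{0\}$. Thus $\tilde W$ is trivial over $[t_1,1]$.

*Gluing.* On a compact interval $J\subset(t_1,1)$, the two trivializations differ by a smooth family $A_t$ of automorphisms of $(\mathbb C^n,0)$. Let $\kappa:[t_1,1]\to J$ be smooth and equal to the identity near the midpoint of $J$. Compose the second trivialization with $A_{\kappa(t)}$. The two trivializations now agree near that midpoint, and they define the required isomorphism. ∎
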